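\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\let\mb=\mathbf \let\go=\mathfrak \let\bb=\mathbb \let\mc=\mathcal
\let\vf=\varphi \let\ve=\varepsilon \let\ox=\otimes
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\newtheoremstyle{ital}{6pt}{6pt}{\itshape}{}{\bfseries}{.}{.5em}
 {(\thmnumber{#2})\enspace\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{rom}{6pt}{6pt}{\rmfamily}{}{\bfseries}{.}{.5em}
 {(\thmnumber{#2})\enspace\thmname{#1}\thmnote{#3}}
\theoremstyle{ital}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{rom}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{sbs}[subsection]{}
\numberwithin{equation}{subsection}

\title{Compressed algebras and elementary components}
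\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a permissible socle type of socle degree $s\ge3$. In sufficiently many
variables, the compressed algebras of this type are proved to fill a
generically reduced component of the Hilbert scheme of points if and only if
$s$ is odd or the socle has dimension at least $2$ in degree $s$. A level
family fills a component under exactly the same condition. These results
confirm a prediction of Kleiman and Kleppe, and give the conjecture of
Iarrobino and Kanev in each odd degree for all large numbers of variables.
They rest on a numerical criterion for trivial negative tangents, which also
applies when the socle type grows with the number of variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the problem and what is known about it, then state our
results, and lastly describe the method.

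The Hilbert scheme of points of affine space $\bb A^r$ is built from its
{\it elementary\/} components, those whose members are local. In 1978,
Iarrobino and Emsalem \cite{IE} found the first nontrivial one; its algebras
have Hilbert vector $(1,4,3)$. They showed that, at one such algebra, the only
tangent vectors of negative degree come from translations. An algebra with this
property is now said to have {\it trivial negative tangents\/}; the general
theory is due to Jelisiejew \cite{J}.

In 1984, Iarrobino \cite{I} constructed an irreducible family for each
permissible socle type $\mb t$. Its members are the {\it compressed\/}
algebras: under Macaulay duality, they correspond to polynomials of prescribed
degrees whose derivatives are as independent as possible. Let $Z_{\mb t}$ be
the closure, in the Hilbert scheme, of the set of their translates. Its
dimension is known, and often shows that a general member is not smoothable.
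Kleiman and Kleppe \cite{KK} recently gave the geometry of these families a
complete treatment. The question remains: {\it when is $Z_{\mb t}$ a
component?}

In socle degree $2$, Shafarevich \cite{Sh} obtained components with Hilbert
vector $(1,r,t)$ for $t$ running from $3$ to about $r^2/6$. For Gorenstein
algebras, Iarrobino and Kanev \cite[Conj.\,6.30]{IK} conjectured that a general
one of odd socle degree $s\ge3$ has trivial negative tangents if $r\ge4$, with
finitely many exceptions. Szafarczyk \cite{Sz} proved the case $s=3$. On the
strength of computations with $r\le9$, Kleiman and Kleppe \cite[(10.13)]{KK}
predicted that a general algebra with Hilbert vector $(1,r,br+a,b)$ lies on a
unique elementary component whenever $a\ge0$, $b\ge1$ and $r\gg0$. Further
elementary components were constructed by Huibregtse \cite{Hu}, by Jelisiejew
\cite{J}, by Satriano and Staal \cite{SS}, and by F.~Giovenzana,
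L.~Giovenzana, Graffeo and Lella \cite{GGGL}.

We treat all socle types and all socle degrees, in many variables. Here
$\mb t(q)$ is the dimension of the socle in degree $q$, and $s$ is the largest
$q$ with $\mb t(q)\ne0$. For a fixed $\mb t$ to be permissible when $r\gg0$, it
must vanish in degrees at most $s/2$. The base field is algebraically closed of
characteristic not $2$. Our first result is \eqref{thFixed}:

\smallskip
{\it Fix such a $\mb t$ with $s\ge3$. For $r\gg0$, the family $Z_{\mb t}$ is a
generically reduced component of the Hilbert scheme iff $s$ is odd or
$\mb t(s)\ge2$.}
\smallskip

\noindent It contains the prediction of Kleiman and Kleppe, which in fact holds
for $br+a\le r^2/12$ as soon as $r$ exceeds an absolute constant; see
\eqref{coKK}. Its proof also gives the Iarrobino--Kanev conjecture for each odd
$s$ and all $r\gg0$. By contrast, a general Gorenstein algebra of even socle
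degree always splits off a point; see \eqref{prDef}(1). So for level types of
socle degree at least $3$, we know exactly when $Z_{\mb t}$ is a component for
$r\gg0$.

The socle type need not be fixed. Let $\mb a(p)$ be the number of monomials of
degree $p$, and set $\mb g(p):=\sum_q\mb t(q)\mb a(q-p)$. The compressed
Hilbert function is $\min\{\mb a,\mb g\}$. Let $v$ be the degree at which
$\mb g/\mb a$ falls below $1$. In passing from $v-1$ to $v$, this ratio drops
by a factor of at least $r^2/s^2$. Our main theorem, \eqref{thMain}, asserts
the following for any fixed $s$ and $\delta>0$, and all $r\ge r_0(s,\delta)$:

\smallskip
{\it If\/ $\mb g(v-1)\ge r^\delta\mb a(v-1)$ and\/ $\mb g(v)\le(r/v)^v/3$, then
a general homogeneous compressed algebra has trivial negative tangents, and
$Z_{\mb t}$ is a generically smooth elementary component.}
\smallskip

\noindent Some hypothesis of this kind is needed. As the type of a level
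algebra increases, $Z_{\mb t}$ stops being a component and then becomes one
again, each time $v$ is about to jump; see \eqref{coLevel}.

The proof does not compute the tangent space at any particular algebra. It
amplifies a hypothetical tangent vector instead. Let $U$ be the first nonzero
graded piece of the ideal, and $V$ a space of lowest relations among the dual
generators. A tangent vector of degree $-1$ gives a functional that vanishes on
the product $UV$. If the generators are general, this functional persists when
they move. We move them by forms supported on a linear subspace $Y$ of
dimension slightly less than a linear function of $r$. Those elements of $U$
and $V$ that vanish on $Y$ stay put. Hence the derivatives of the functional
vanish on their products. If the tangent vector is not a translation, there are
very many independent derivatives; each further subspace multiplies their
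number by a power of $r$. After boundedly many steps, there are more of them
than the ambient space can hold.

Arguments that force a defect to grow until it is impossible occur in the work
of Nenashev \cite{N} and of Blomenhofer and Casarotti \cite{BC} on Fr\"oberg's
conjecture, though the mechanism here is different. We also use the lifting of
monomial ideals to points \cite{H,GGR}, and a hypergraph of Tur\'an \cite{T}.
The deformation in \eqref{prDef}(1) is modeled on the ray families of Casnati,
Jelisiejew and Notari \cite{CJN}. Our bound $r_0$ is large, and we prove no
genericity when $r$ is fixed and $s$ grows; see \eqref{reOpen}.

Section 2 recalls the compressed families and bounds their tangent spaces.
Section 3 proves two results on generation. Section 4 recognizes derivations by
their behavior on a few linear subspaces. Section 5 carries out the
amplification. Section 6 draws the conclusions about components.

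\section{Preliminaries}

\begin{setup}\label{se2}
Fix an algebraically closed field $k$ of characteristic not $2$. Set
$A:=k[X_1,\dotsc,X_r]$ and $\go m:=(X_1,\dotsc,X_r)$ and
$\mb a(p):=\dim A_p$. Write $M^*$ for $\Hom_k(M,k)$. The product of two
subspaces means the span of the products of their elements. Given a linear
subspace $Y\subset k^r$, let $\go p_Y$ be its ideal. Given $\xi\in k^r$, set
$\partial_\xi:=\sum\xi_i\,\partial/\partial X_i$.

Fix a nonzero function $\mb t\colon\bb Z\to\bb N$ of finite support, and set
\[\textstyle s:=\max\{\,q\mid\mb t(q)\ne0\,\},\quad
 \mb g(p):=\sum_q\mb t(q)\,\mb a(q-p),\quad
 \mb h(p):=\min\{\mb a(p),\mb g(p)\}.\]
Assume there is an integer $v\ge2$ with
\begin{equation}\label{eqv}
 \mb t(p)=0\text{ for }p<v,\qquad \mb g(v-1)\ge\mb a(v-1),\qquad
 \mb g(v)<\mb a(v).
\end{equation}
Then $\mb t$ is permissible in the sense of \cite[(8.3)]{KK}. Moreover,
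$\mb h(p)=\mb a(p)$ for $p<v$, and $\mb h(p)=\mb g(p)$ for $p\ge v$.
\end{setup}

\begin{sbs}[The compressed family]\label{sbZ}
A local quotient $C$ of $A$, supported at the origin and filtered by the powers
of $\go m$, is {\it compressed of type $\mb t$\/} if its Hilbert function is
$\mb h$ and its socle type is $\mb t$. Set
\[\textstyle \mb N:=\sum_q\mb t(q)\sum_{p\le q}
 \bigl(\mb a(p)-\mb h(p)\bigr).\]
We use the following facts from \cite{I} and \cite[(10.10)--(10.14)]{KK}. The
compressed quotients form an irreducible family of dimension $\mb N$, which is
an affine-space bundle over the family of homogeneous ones. The closure
$Z_{\mb t}$ of the set of their translates in $\Hilb(\bb A^r)$ is irreducible
of dimension $\mb N+r$. Every member of $Z_{\mb t}$ is local, of socle degree
at most $s$.

The tangent space to $\Hilb(\bb A^r)$ at $C=A/I$ is $T:=\Hom_A(I,C)$. If $I$ is
homogeneous, then $T$ is graded, and $C$ has {\it trivial negative tangents\/}
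if $T_{<0}$ consists of the maps induced by the $\partial_\xi$.
\end{sbs}

\begin{lemma}\label{lePair}
Let $M\times N\to B$ be a bilinear product of finite-dimensional spaces. Assume
$\dim eN\ge\dim M$ for every nonzero $e\in M$. Then, for general $F\in B^*$,
the pairing $F(en)$ induces an injection $M\to N^*$ and a surjection
$N\to M^*$.
\end{lemma}

\begin{proof}
The pairs $([e],F)$ with $F(eN)=0$ form a variety of dimension at most
$(\dim M-1)+(\dim B-\dim M)$. So it does not dominate $B^*$.
\end{proof}

\begin{sbs}[Dual generators]\label{sbF}
Set $E:=\bigoplus_iA(s_i)$, where each $q$ occurs $\mb t(q)$ times among the
$s_i$. So $\dim E_{-p}=\mb g(p)$. An element $F$ of $E_0^*$ is a list of dual
forms $F_i\in A_{s_i}^*$. It defines a homogeneous ideal $I$ by
\[ I_p:=\{\,f\in A_p\mid F(fE_{-p})=0\,\}.\]
Set $C:=A/I$ and $U:=I_v$. Then $C^*=\sum AF_i$.

Let $F$ be general. By \eqref{lePair}, the maps $A_{v-1}\to E_{1-v}^*$ and
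$E_{-v}\to A_v^*$ are injective. Hence $I_p=0$ for $p<v$, and $E_{-p}\to A_p^*$
is injective for $p\ge v$. So $C$ is compressed of type $\mb t$.
\end{sbs}

\begin{proposition}\label{prT}
{\rm(1)} Let $C$ come from a general $F$. Then $\dim T_{\ge0}\le\mb N$. If $C$
has trivial negative tangents, then $\Hilb(\bb A^r)$ is smooth at $C$, and
$Z_{\mb t}$ is the unique component through $C$.

{\rm(2)} For any compressed $C$ of type $\mb t$, homogeneous or not, $\dim T$
is at least
\[\textstyle \mb N+\sum_q\mb t(q)\bigl(\mb a(q+1)-\mb h(q+1)\bigr)
 -\bigl(\mb a(v)-\mb g(v)\bigr)\bigl(\mb g(v-1)-\mb a(v-1)\bigr).\]
\end{proposition}

\begin{proof}
{\bf For (1),} send $\theta\in T_n$ to the list of functionals
$F_i\circ\theta$ on $I_{s_i-n}$. If they all vanish, then
$F_i(y\,\theta(f))=0$ for all $i$ and all forms $y\in A$ and $f\in I$ of
suitable degrees; so $\theta=0$. Summing over $n\ge0$ gives the bound. If $C$
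has trivial negative tangents, then $\dim T\le\mb N+r=\dim Z_{\mb t}$, and (1)
follows.

{\bf For (2),} choose generators of $C^*$, the $i$th vanishing on
$\go m^{s_i+1}$. They present $C^*$ as $E/R$. Then
$T^*=I\ox_AC^*=IE/IR$. The image of $IE$ in $E/E_{\ge2}$ has dimension
$\sum_q\mb t(q)\sum_{p\le q+1}(\mb a(p)-\mb h(p))$.

The surjection $E/E_{\ge1-v}\to(\go m^vC)^*$ is bijective, by dimension. So
$R\subset E_{\ge1-v}$, and $E_{1-v}$ maps onto $A_{v-1}^*$. The initial forms
of degree $1-v$ of $R$ lie in the kernel, which has dimension
$\mb g(v-1)-\mb a(v-1)$. Also $I\subset\go m^v$, and its initial forms of
degree $v$ span a space of dimension $\mb a(v)-\mb g(v)$. The product of these
two numbers therefore bounds the dimension of the image of $IR$ in
$E/E_{\ge2}$. This gives (2).
\end{proof}

\section{Generation}

\begin{setup}\label{se3}
Retain \eqref{se2} and \eqref{sbF}. Fix $s$, and fix $\delta$ with
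$0<\delta\le1/4$. In Sections 3--5, assume that $r$ is large in terms of $s$
and $\delta$ alone; all estimates are uniform in $\mb t$ and $k$. Assume
\begin{equation}\label{eqg}
 \mb g(v)\le(r/v)^v/3,
\end{equation}
so that $\mb g(v)\le\mb a(v)/6$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\mb g(v-1)\ge r^\delta\mb a(v-1)$;
\item[(b)] (a) fails, but $s=2v-2\ge4$ and $\mb t(s)\ge2$.
\end{enumerate}

In Case (a), pick $q$ with $\mb t(q)\mb a(q+1-v)\ge\mb g(v-1)/s$, and let $E'$
be the sum of all the summands $A(q)$ of $E$. In Case (b), take $q:=s$, and let
$E'$ be the sum of two summands $A(s)$. Let $t$ be the rank of $E'$, and set
$u:=q+1-v\ge1$. Then $E'_{1-v}=A_u^{\oplus t}$, and
$t\,\mb a(u)\ge2\mb a(v-1)$ in both cases. Set
\[V:=\{\,\rho\in E'_{1-v}\mid F(A_{v-1}\rho)=0\,\}.\]

Lastly, set
\[m:=\bigl\lfloor r^{1-\delta/(10s+10)}\bigr\rfloor\quad\text{and}\quad
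 J:=\lceil(4s+4)/\delta\rceil+1.\]
Call a linear subspace $Y\subset k^r$ {\it small\/} if $\dim Y\le(J+3)m$. Then
$\dim Y=o(r)$.
\end{setup}

\begin{lemma}\label{leTr}
Fix a small $Y$, set $\go p:=\go p_Y$, and let $F$ be general. Then the maps
$(\go p^v)_v\to E_{-v}^*$ and $(\go p^uE')_{1-v}\to A_{v-1}^*$ are surjective.
So
\[U+(\go p^v)_v=A_v\quad\text{and}\quad V+(\go p^uE')_{1-v}=E'_{1-v}.\]
Moreover, $E_{-d}\to(\go p^2)_d^*$ is injective for all $d\ge v$.
\end{lemma}

\begin{proof}
For $p\le s$, we have $\dim(\go p^p)_p=(1-o(1))\mb a(p)$. So \eqref{lePair}
gives both surjections. If $e\in E_{-d}$ pairs to zero with $(\go p^2)_d$, then
$X_1^{d-v}e$ pairs to zero with $(\go p^v)_v$; so $e=0$.
\end{proof}

\begin{lemma}\label{lePts}
Let $\mc M$ be a set of monomials of degree $n$ in $x_1,\dotsc,x_\ell$ such
that every monomial of degree $n+1$ in these variables has a divisor in
$\mc M$. Set $A':=k[x_0,\dotsc,x_\ell]$ and $\nu:=\dim A'_n-|\mc M|$. Fix
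$d\ge n$. Then $\nu$ general points impose independent conditions on $A'_n$,
and their homogeneous ideal $I'$ satisfies $I'_nA'_{d-n}=I'_d$.
\end{lemma}

\begin{proof}
By semicontinuity, one example suffices. We use the standard one \cite{H,GGR}.
Take distinct $c_0,c_1,\dotsc\in k$. For $\alpha\in\bb N^\ell$, set
\[\textstyle z_\alpha:=(1,c_{\alpha_1},\dotsc,c_{\alpha_\ell})\quad\text{and}
 \quad f_\alpha:=\prod_i\prod_{j<\alpha_i}(x_i-c_jx_0).\]
Then $f_\alpha(z_\beta)\ne0$ iff $x^\alpha$ divides $x^\beta$. Exactly $\nu$
monomials $x^\beta$ have no divisor in $\mc M$, and all have degree at most
$n$. Take the corresponding $z_\beta$. They impose independent conditions on
$A'_n$, by triangularity. The $f_\alpha$ with $x^\alpha\in\mc M$ vanish on
them, and have the $x^\alpha$ as leading terms. So these $f_\alpha$ generate a
subspace of codimension at most $\nu$ in $A'_d$.
\end{proof}

\begin{proposition}\label{prU}
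Fix a small $Y$, set $\go p:=\go p_Y$, and let $F$ be general. Then
\[(U\cap\go p)\,\go p_n=(I\cap\go p^2)_{v+n}\quad\text{for all }n\ge1.\]
In particular, taking $Y=0$, we find that $U$ generates $I$.
\end{proposition}

\begin{proof}
We have to show that every functional $G$ on $(\go p^2)_{v+n}$ that kills
$(U\cap\go p)\go p_n$ has the form $f\mapsto F(fe)$ with $e\in E_{-v-n}$.

First take $n=1$. By \eqref{leTr}, the right side has codimension $\mb g(v+1)$
in $(\go p^2)_{v+1}$. So by semicontinuity, it suffices to prove the assertion
about $G$ for a single $F$ such that $E_{-v}\to\go p_v^*$ is injective.

Let $x_0,\dotsc,x_\ell$ be a basis of $\go p_1$, and complete it to a basis of
$A_1$ by variables $w$. Divide $x_1,\dotsc,x_\ell$ into $v$ nearly equal
classes. Let $\mc M$ consist of all monomials of degree $v$ in them, except
those with one variable from each class. A monomial of degree $v+1$ has two
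factors in one class; so \eqref{lePts} applies. Moreover,
$\nu\ge\lfloor\ell/v\rfloor^v\ge2\mb g(v)$ by \eqref{eqg}.

Let $Z$ be a set of $\nu$ general points of $k^r$, with homogeneous ideal
$I_Z$. Then $Z$ imposes independent conditions on $\go p_v$, and
\begin{equation}\label{eqZ}
 (I_Z\cap\go p)_v\,\go p_1=(I_Z\cap\go p^2)_{v+1}.
\end{equation}
Indeed, by semicontinuity, we may take $Z$ general in the subspace $w=0$. Then
$(I_Z\cap\go p)_v=(\go p\cdot(w))_v\oplus I'_v$ and
$(I_Z\cap\go p^2)_{v+1}=(\go p^2\cdot(w))_{v+1}\oplus I'_{v+1}$, and
\eqref{lePts} gives both claims.

For each $z\in Z$, choose general scalars $\lambda_{z,i}$. For $e\in E$ with
components $e^{(i)}$, set $e(z):=\sum_i\lambda_{z,i}e^{(i)}(z)$. The first
$\mb g(v)$ of these evaluations identify $E_{-v}$ with $k^{\mb g(v)}$. Consider
the lists $e_0,\dotsc,e_\ell$ in $E_{-v}$ such that all the $x_ie_j-x_je_i$
vanish under these first evaluations. They form a space of dimension
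$\mb g(v)$, since the condition at $z$ is that $(e_i(z))_i$ be a multiple of
$(x_i(z))_i$. The same condition at a further general point lowers the
dimension, unless all the surviving lists satisfy $x_ie_j=x_je_i$ identically.
As $\nu\ge2\mb g(v)$, we conclude:
\begin{equation}\label{eqK}
 \text{if }(x_ie_j-x_je_i)(z)=0\text{ for all }i,j,z,
 \text{ then }e_i=x_ie\text{ for some }e\in E_{-v-1}.
\end{equation}

Now set $F(e):=\sum_ze(z)$ for $e\in E_0$. Then $E_{-v}\to\go p_v^*$ is
injective, and $U\supset(I_Z)_v$. Let $G$ kill $(U\cap\go p)\go p_1$. By
\eqref{eqZ}, there are scalars $\gamma_z$ with $G(f)=\sum\gamma_zf(z)$. The
functional $f\mapsto G(x_if)$ on $\go p_v$ kills $U\cap\go p$; so it is equal
to $f\mapsto F(fe_i)$ for some $e_i\in E_{-v}$. Independence of the points
gives $e_i(z)=\gamma_zx_i(z)$. So \eqref{eqK} gives $e_i=x_ie$, and then
$\gamma_z=e(z)$. Hence $G(f)=F(fe)$, as required.

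Next, let $F$ be general, assume the result for $n$, and set $d:=v+n$. Let $G$
be a functional on $(\go p^2)_{d+1}$ that kills $(U\cap\go p)\go p_{n+1}$. Then
there are $e_i\in E_{-d}$ with $G(X_if)=F(fe_i)$ for $f\in(\go p^2)_d$. So
$X_ie_j-X_je_i$ pairs to zero with $(\go p^2)_{d-1}$, and it vanishes by
\eqref{leTr}. Hence $e_i=X_ie$ for some $e$, and $G(f)=F(fe)$ on
$(\go p^2)_{d+1}$.
\end{proof}

\begin{proposition}\label{prV}
In Case {\rm(b)}, fix a small $Y$ of codimension divisible by $4$. Set
$\go p:=\go p_Y$, and let $F$ be general. Then
$\go p_v\,(V\cap\go pE')=(\go p^2E')_1$.
\end{proposition}

\begin{proof}
Here $s=2u$ and $v=u+1$ with $u\ge2$, and $V$ depends only on two forms
$F_1,F_2\in A_{2u}^*$. Choose variables $x$ and $w$ as in the proof of
\eqref{prU}. Set $A':=k[x]$ and $V':=V\cap(A'_u)^{\oplus2}$. We claim
\begin{equation}\label{eqV}
 A'_{u+1}V'=(A'_{2u+1})^{\oplus2}.
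\end{equation}

Grant the claim. Let $\mu\in\go p^2$ be a monomial of degree $2u+1$ involving
some $w$, and $e$ a basis element of $E'$. Write $\mu=\mu_1\mu_2$, where
$\mu_1\in\go p_{u+1}$, and where $\mu_2\in\go p_u$ involves some $w$. By
\eqref{leTr}, there is an $f\in(A'_u)^{\oplus2}$ with
$\mu_2e-f\in V\cap\go pE'$. So modulo $\go p_v(V\cap\go pE')$, we may replace
$\mu e$ by $\mu_1f$, which lies in $\go p^2E'$ and has lower degree in the $w$.
Induction now reduces the proposition to \eqref{eqV}.

By semicontinuity, it suffices to prove \eqref{eqV} for one pair $F_1,F_2$ such
that $(A'_u)^{\oplus2}\to A_u^*$ is surjective.

{\bf Suppose $u\ge3$.} Let $\mc M$ consist of the $x_{i_1}\dotsm x_{i_u}$, with
$1\le i_1\le\dotsb\le i_u$, for which the residues of $i_1,i_2,i_3$ modulo $3$
are, in some order, $c,c,c$ or $c,c,c+1$ for some $c$. Any four residues
include such a triple; this is Tur\'an's construction \cite{T}. So
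\eqref{lePts} applies. As $12$ of the $27$ ordered triples qualify,
$\nu=(5/9+o(1))\mb a(u)$.

Take general sets $Z_1,Z_2\subset k^r$ of $\nu$ points each, with union $Z$.
Set $F_i(f):=\sum_{z\in Z_i}f(z)$. Then $V'$ is the kernel of the composite
$(A'_u)^{\oplus2}\to k^Z\to A_u^*$, where the first map evaluates the $i$th
component on $Z_i$. Both maps are surjective, the second as $2\nu>\mb a(u)$.
Any $\mb a(u)+1$ points of $Z$ are minimally dependent on $A_u$. So for each
$z\in Z$, some $\rho\in V'$ has $\rho(z)\ne0$.

Let $G$ kill $A'_{u+1}V'$. As $V'$ contains the kernel of the first map,
\eqref{lePts} gives $G(e)=\sum_z\gamma_ze(z)$. As $2\nu\le\dim A'_{u+1}$, some
$f\in A'_{u+1}$ vanishes at all points of $Z$ but a given $z$, and not there.
Then $0=G(f\rho)=\gamma_zf(z)\rho(z)$. So $G=0$.

{\bf Suppose $u=2$.} Write $A'_1=k^4\ox k^n$. A basis $b_1,\dotsc,b_4$ of $k^4$
gives subspaces $W_i:=b_i\ox k^n$; let $\go j\subset A$ be the ideal generated
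by the four spaces $W_iW_i$. Then $A'_3\,\go j_2=A'_5$ by the pigeonhole
principle. Take a second, general basis, with corresponding $W'_i$ and
$\go j'$. Let $F_1$ be general in $(A/\go j)_4^*$, and $F_2$ general in
$(A/\go j')_4^*$. Then $V'\supset\go j_2\oplus\go j'_2$; so \eqref{eqV} holds.
It remains to prove the surjectivity, that is, that no nonzero $f\in A_2$ has
$F_1(fA'_2)=F_2(fA'_2)=0$.

Set $M:=\{\,f\in A_2\mid F_1(fA'_2)=0\,\}$. The form $F_1$ pairs each of the
six spaces $W_iW_j$, with $i<j$, perfectly with the complementary one. So
$M\cap A'_2=\go j_2$, and $\dim M=\mb a(2)-6n^2=(2+o(1))n^2$. By
\eqref{lePair}, it suffices to show that, for every nonzero $f\in M$, the image
of $fA'_2$ in $A/\go j'$ has dimension at least $3n^2-3n$.

If $f\notin A'$, then some nonconstant monomial in the $w$ occurs in $f$ with a
nonzero coefficient $y\in A'$ of degree at most $1$. Modulo $\go j'$,
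multiplication by $y$ is injective on a sum of three of the $W'_iW'_j$: if $y$
is linear with a nonzero component in $W'_1$, say, take those with $i,j\ne1$.
So the dimension is at least $3n^2$.

Otherwise, $f=\sum f_i$ with $f_i\in W_iW_i$. View $f_i$ as a quadratic form,
and let $\tilde f_i\in k^n\ox k^n$ be its polarization. As the characteristic
is not $2$, some $\tilde f_i\ne0$. Let $(g_{ij})$ express the first basis in
terms of the second. For $j<l$, the component of $f$ in $W'_jW'_l$ is
$\sum_ig_{ij}g_{il}\tilde f_i$. The $4\times6$ matrix $(g_{ij}g_{il})$
evaluates six distinct monomials at four general points; so all its maximal
minors are nonzero. Hence at least three components of $f$ are nonzero. For
each of the three, multiply $f$ by the complementary space. We get $n^2$
distinct leading monomials modulo $\go j'$, and two such sets share at most
$n$. So the dimension is at least $3n^2-3n$.
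\end{proof}

\section{Recognizing derivations}

\begin{setup}\label{se4}
Retain \eqref{se3}. Let $a$ and $c$ be integers with $2\le a\le s$ and
$0\le c<a$. Let $W$ be a subspace of $A_a^{\oplus n}$ for some $n$. For an
ideal $\go b$, write $W\cap\go b$ for the set of elements of $W$ whose
components lie in $\go b$. For a nonzero $z\in k^r$, let $\go p_z$ be the ideal
of the line $kz$.

Say that a linear map $\chi\colon W\to A_c$ {\it passes the test\/} of a
subspace $Y'\subset k^r$ if
\[\chi(W\cap\go p_{Y'}^2)\subset\go p_{Y'}.\]
When $c=a-1$, the {\it derivations\/}
$(f_1,\dotsc,f_n)\mapsto\sum\partial_{\xi_i}f_i$ pass every test. We need a
converse that uses few tests.
\end{setup}

\begin{lemma}\label{leLoc}
Let $B\subset k^r$ be a subspace of dimension at least $3$, and $\Omega$ a set
of nonzero points of $B$ on which no nonzero form of degree $c+2$ on $B$
vanishes. Let $\chi\colon A_a\to(A/\go p_B)_c$ be linear, with $\chi(f)(z)=0$
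whenever $z\in\Omega$ and $f\in\go p_z^2$. If $c=a-1$, then $\chi$ is induced
by some $\partial_\xi$. If $c<a-1$, then $\chi=0$.

Furthermore, if all of $\partial_\xi A_a$ vanishes on a subspace of dimension
$2$, then $\xi=0$.
\end{lemma}

\begin{proof}
For the last assertion, suppose $\xi\ne0$. Pick $z$ in the subspace, not
proportional to $\xi$. Pick linear forms $x,y$ with $x(z)=0$ and
$x(\xi)=y(z)=1$. Then $\partial_\xi(xy^{a-1})$ has value $1$ at $z$.

The ideal $\go p_z$ is generated by the $z_iX_j-z_jX_i$. So $(\go p_z^2)_a$ is
spanned by forms $f_z$ that depend quadratically on $z$. Each $\chi(f_z)(z)$ is
a form of degree $c+2$ in $z\in B$ that vanishes on $\Omega$, hence
identically. So the hypothesis holds at every nonzero $z\in B$.

Let $\bb B\subset\bb P^{r-1}$ be the projectivization of $B$. The fiber at $z$
of the bundle of principal parts $\mc P^1(\mc O(a))$ is $(A/\go p_z^2)_a$.
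Hence $\chi$ comes from a map
$\mc P^1(\mc O(a))|_{\bb B}\to\mc O_{\bb B}(c)$. As $c<a$, this map is
determined by its restriction to $\Omega^1_{\bb P^{r-1}}(a)$, which is a
section of $\mc T_{\bb P^{r-1}}(c-a)|_{\bb B}$. As $\dim\bb B\ge2$, the Euler
sequence identifies the space of these sections with
$H^0(\mc O_{\bb B}(c-a+1))^{\oplus r}$. This space vanishes if $c<a-1$. If
$c=a-1$, it has dimension $r$, and the $\partial_\xi$ account for all of it.
\end{proof}

\begin{proposition}\label{prTest}
Let $Y\subset k^r$ be a subspace of dimension at most $Jm$. There are finite
sets $\mc F(Y)$ and $\mc S(Y)$ of subspaces of $k^r$ with these properties.

{\rm(1)} Each $S\in\mc S(Y)$ has $\dim S\le3m$ and $S\cap Y=0$. The set
$\mc F(Y)$ has at most $r^{\delta/5}$ members; each has dimension $m$ and lies
in some $S\in\mc S(Y)$.

{\rm(2)} Assume $W\to(A/\go p_S^2)_a^{\oplus n}$ is surjective for all
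$S\in\mc S(Y)$, and $\chi\colon W\to A_c$ passes the test of every
$Y'\in\mc F(Y)$. Then $\chi$ is a derivation if $c=a-1$, and $\chi=0$ if
$c<a-1$.
\end{proposition}

\begin{proof}
{\bf For (1),} choose general coordinates on $k^r$. Then every coordinate
subspace of dimension at most $3m$ meets $Y$ in $0$. Let $B$ range over the
coordinate subspaces of dimension $s+1$.

There is a set $\mc T$ of $O((r/m)^{s+1}\log r)$ coordinate subspaces of
dimension $m+s$ such that, given $B$ and two variables in $\go p_B$, possibly
equal, some $T\in\mc T$ contains $B$ and has both variables in $\go p_T$.
Indeed, a random $T$ meets any one of these requirements with probability at
least $(m/r)^{s+1}/2$, and there are at most $r^{s+3}$ requirements. Summing
over the $T\in\mc T$ that contain $B$, we get
\begin{equation}\label{eqT}\textstyle
 \sum\go p_T=\go p_B\quad\text{and}\quad\sum\go p_T^2=\go p_B^2.
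\end{equation}

Fix a general linear map $\pi\colon k^r\to k^{s+1}$; it is bijective on every
$B$. Fix $\binom{2s+1}s$ general lines $\zeta$ through $0$ in $k^{s+1}$; no
nonzero form of degree at most $s+1$ vanishes on all of them. Let $\mc F(Y)$
consist of the $T\cap\pi^{-1}\zeta$, and $\mc S(Y)$ of the $T+T'$, for
$T,T'\in\mc T$. As $(r/m)^{s+1}=O(r^{\delta/10})$, assertion (1) follows.

{\bf For (2),} fix $B$ and $\zeta$. Let $z$ span $B\cap\pi^{-1}\zeta$, and let
$\go q$ be the ideal of $\pi^{-1}\zeta$. Consider the functional
$f\mapsto\chi(f)(z)$ on $W$. For each $T\supset B$, it kills
$W\cap(\go p_T+\go q)^2$. So it extends uniquely to a functional on
$A_a^{\oplus n}$ that kills $(\go p_T+\go q)^2$. The extensions for $T$ and
$T'$ agree on $W$, and both kill $\go p_{T+T'}^2$; so they coincide. By
\eqref{eqT}, the common extension kills $(\go p_B+\go q)^2=\go p_z^2$.

Now vary $\zeta$. Each form in $\chi(W\cap\go p_B^2)$ vanishes at all the
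resulting $z$, so on $B$. Hence $\chi$, taken modulo $\go p_B$, extends
uniquely to a map $A_a^{\oplus n}\to(A/\go p_B)_c$ that kills $\go p_B^2$. By
the preceding paragraph, \eqref{leLoc} applies to each of its $n$ components.
So modulo $\go p_B$, the map $\chi$ vanishes if $c<a-1$, and agrees with a
derivation $\partial_B$ if $c=a-1$.

In the latter case, if $\dim(B\cap B')=s$, then $\partial_B=\partial_{B'}$ by
the last assertion of \eqref{leLoc} and the surjectivity hypothesis. So
$\partial_B$ is independent of $B$. Finally, a form of degree $c$ is determined
by its restrictions to the $B$. This proves (2).
\end{proof}

\section{Trivial negative tangents}

\begin{setup}\label{se5}
Retain \eqref{se3}. A {\it chain\/} is a sequence of subspaces
$Y_1,\dotsc,Y_j$, with $0\le j\le J$, such that
$Y_{i+1}\in\mc F(Y_1+\dotsb+Y_i)$ for $0\le i<j$. Its members have dimension
$m$, and their sum is direct. There are only finitely many chains. So we may,
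and do, take $F$ general for all of them at once; likewise for the finitely
many small subspaces to which we apply the results of Section 3.

Choose direct summands $E^1,\dotsc,E^J$ of $E'$ as follows. If $u\ge2$, take
each equal to $E'$. If $u=1$, then $t\ge r^\delta/s$; take $J$ disjoint sets of
$\lfloor t/J\rfloor$ of the given summands, and let $E^i$ be the sum of the
$i$th set. Either way, the $E^i$ have a common rank $t'\ge t/2J$.

Given a chain, set $\go a_j:=\go p_{Y_1}\cap\dotsb\cap\go p_{Y_j}$, with
$\go a_0:=A$. Let $D_j$ be the space of those $e\in E'_{1-v}$ whose projection
to $E^i$ lies in $\go p_{Y_i}E^i$ for all $i\le j$. Set
\[U_j:=U\cap\go a_j,\qquad V_j:=V\cap D_j,\qquad
 K_j:=\{\,G\in(E'_1)^*\mid G(U_jV_j)=0\,\}.\]

By \eqref{leTr}, the form $F$ induces surjections $(\go a_j)_v\to E_{-v}^*$ and
$D_j\to A_{v-1}^*$. Their kernels are $U_j$ and $V_j$. So each $G\in K_j$
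determines unique linear maps $\vf_G\colon U_j\to A_{v-1}$ and
$\psi_G\colon V_j\to E_{-v}$ such that
\begin{equation}\label{eqphi}
\begin{aligned}
 G(pe)&=F(\vf_G(p)\,e)&&\text{for }p\in U_j,\ e\in D_j,\\
 G(f\rho)&=F(f\,\psi_G(\rho))&&\text{for }f\in(\go a_j)_v,\ \rho\in V_j.
\end{aligned}
\end{equation}
Let $\kappa_j$ be the dimension of the space of all $\vf_G$. Equivalently,
$\kappa_j$ is the dimension of the image of $K_j$ in $(U_jD_j)^*$. As
$t\le\mb g(v)\le r^s$, we have
\begin{equation}\label{eqbd}
 \kappa_j\le\dim E'_1\le r^{2s+1}.
\end{equation}

Finally, let $\bar{\mb a}(p)$ be the number of monomials of degree $p$ in $m$
variables. For $p\le s$,
\begin{equation}\label{eqabar}
 r^{p-\delta/5}\le\bar{\mb a}(p)\le\mb a(p)\le r^p.
\end{equation}
\end{setup}

\begin{lemma}\label{leProd}
Fix a chain of length $j<J$, with sum $Y$.

{\rm(1)} For $S\in\mc S(Y)$, the maps $U_j\to(A/\go p_S^2)_v$ and
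$V_j\to(A/\go p_S)_u^{\oplus t}$ are surjective. If $u\ge2$, then so is
$V_j\to(A/\go p_S^2)_u^{\oplus t}$.

{\rm(2)} Extend the chain by $Y'=Y_{j+1}$. Then $U_{j+1}D_{j+1}$ contains
$(U_j\cap\go p_{Y'}^2)V_j$. If $u\ge2$, it also contains
$U_j(V_j\cap\go p_{Y'}^2)$.

{\rm(3)} In Case {\rm(b)}, if $G\in K_j$ has $\psi_G=0$, then $\vf_G=0$.
\end{lemma}

\begin{proof}
{\bf For (1),} observe that $\go p_Y+\go p_S=\go m$, whence
$\go m^2\subset\go p_Y+\go p_S^2$. So any $f\in A_v$ is congruent modulo
$\go p_S^2$ to some $f'\in\go p_Y$. By \eqref{leTr}, some $p\in U$ is congruent
to $f'$ modulo $\go p_{Y+S}^v$. Then $p\in U_j$, and $p\equiv f$ modulo
$\go p_S^2$. The same argument applies to $V_j$, as
$(\go p_YE')_{1-v}\subset D_j$.

{\bf For (2),} first we show that both products lie in
$(\go a_{j+1})_vD_{j+1}$. Choose coordinates in which $Y_1,\dotsc,Y_{j+1}$ are
coordinate subspaces. Call a variable {\it inner\/} if it does not vanish on
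$Y'$, and {\it outer\/} otherwise. A monomial with both an inner and an outer
factor lies in $\go a_{j+1}$.

Suppose $u\ge2$; then $D_i=(\go a_iE')_{1-v}$. Take monomials $\mu\in\go a_j$
and $\mu'\in\go a_j\cap\go p_{Y'}^2$ of degrees at least $2$. If $\mu$ has an
outer factor, both lie in $\go a_{j+1}$. If not, exchange a factor of $\mu$ for
an outer factor of $\mu'$. The product is unchanged, and both new monomials
have inner and outer factors. This settles both products.

Suppose $u=1$. Only the components in $E^{j+1}$ need attention. There we must
treat $\mu'\mu$, with $\mu'$ as above and $\mu$ an inner variable. The same
exchange puts $\mu'\mu$ in $\go a_{j+1}\,(\go p_{Y'})_1$, as required.

Now set $\go p:=\go p_{Y+Y'}$. By \eqref{leTr}, we have
$(\go a_{j+1})_v=U_{j+1}+(\go p^2)_v$. Both products also lie in $IE'$. So they
lie in $U_{j+1}D_{j+1}+((I\cap\go p^2)E')_1$. By \eqref{prU}, the second term
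is contained in the first.

{\bf For (3),} enlarge $Y$ by at most three dimensions so that \eqref{prV}
applies, and let $\go p$ be the ideal of the enlarged space. If $\psi_G=0$,
then $G$ kills $(\go a_j)_vV_j$. So $G$ kills $(\go p^2E')_1$ by \eqref{prV}.
By \eqref{leTr}, we have $D_j=V_j+(\go p^2E')_{1-v}$. Hence $G$ kills $U_jD_j$.
\end{proof}

\begin{lemma}\label{leVar}
Fix a chain of length $j$. Given $G\in K_j$ and $H\in E_0^*$, there is a
$G'\in(E'_1)^*$ with
\[G'(p\rho)=H\bigl(\vf_G(p)\,\rho+p\,\psi_G(\rho)\bigr)\quad
 \text{for all }p\in U_j\text{ and }\rho\in V_j.\]
If the chain is extended by $Y'$, and if $H$ kills both $(\go p_{Y'}E)_0$ and
$A_{v-1}D_{j+1}$, then $G'\in K_{j+1}$.
\end{lemma}

\begin{proof}
Over a neighborhood of $F$ in $E_0^*$, the spaces $U_j$ and $V_j$ are the
fibers of subbundles of the trivial bundles on $(\go a_j)_v$ and $D_j$. As $F$
is general, the multiplication $U_j\ox V_j\to E'_1$ has constant rank there. So
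$K_j$ too is the fiber of a subbundle. Restrict these bundles to the tangent
vector $F+\ve H$, where $\ve^2=0$. Lift $G$, $p$ and $\rho$ to $G+\ve G'$,
$p+\ve p'$ and $\rho+\ve\rho'$, with $p'\in(\go a_j)_v$ and $\rho'\in D_j$.
Then
\[F(p'e)=-H(pe)\quad\text{and}\quad F(f\rho')=-H(f\rho)\]
for $e\in E_{-v}$ and $f\in A_{v-1}$. Hence \eqref{eqphi} yields
\begin{align*}
 G'(p\rho)&=-G(p\rho')-G(p'\rho)\\
 &=-F(\vf_G(p)\rho')-F(p'\psi_G(\rho))=H(\vf_G(p)\rho)+H(p\,\psi_G(\rho)).
\end{align*}
Under the last hypothesis, both terms vanish for $p\in U_{j+1}$ and
$\rho\in V_{j+1}$.
\end{proof}

\begin{lemma}\label{leGain}
Let $\bar A$ be a polynomial ring in $m$ variables, $W$ a finite-dimensional
space, and $\Phi$ a nonzero subspace of $\Hom_k(W,\bar A_c)$. Consider the
bilinear forms
\[(w,e)\mapsto H(\chi(w)e)\quad\text{on}\quad W\times\bar A_d^{\oplus n},\]
for $\chi\in\Phi$ and $H\in(\bar A_{c+d}^{\oplus n})^*$. Their span has
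dimension at least
\[n\,\bar{\mb a}(d)\cdot\max\{\,1,\ \dim\Phi/\bar{\mb a}(c)\,\}.\]
\end{lemma}

\begin{proof}
The dimension in question is the rank of the natural map
$W\ox\bar A_d^{\oplus n}\to\Phi^*\ox\bar A_{c+d}^{\oplus n}$. Choose a maximal
set $w_1,\dotsc,w_l$ in $W$ whose images in $\Phi^*\ox\bar A$ are linearly
independent over $\bar A$. Then $l\ge1$, and the rank is at least
$l\,n\,\bar{\mb a}(d)$. By maximality, a $\chi\in\Phi$ that kills the $w_i$
kills all of $W$. So $\dim\Phi\le l\,\bar{\mb a}(c)$.
\end{proof}

\begin{proposition}\label{prAmp}
For every $G\in K_0$, there is a $\xi$ with $\vf_G=\partial_\xi|_U$.
\end{proposition}

\begin{proof}
Consider a chain of length $j<J$, with sum $Y$, and extend it by
$Y'\in\mc F(Y)$. Set $\bar A:=A/\go p_{Y'}$. We begin with two lower bounds on
$\kappa_{j+1}$.

Let $\Phi$ be the space of maps $U_j\cap\go p_{Y'}^2\to\bar A_{v-1}$ induced by
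the $\vf_G$ for $G\in K_j$. Take any $H\in E_0^*$ that factors through
$E^{j+1}\ox_A\bar A$. By \eqref{leVar}, there is a $G'\in K_{j+1}$ with
\[G'(p\rho)=H(\vf_G(p)\rho)\quad\text{for }p\in U_j\cap\go p_{Y'}^2
 \text{ and }\rho\in V_j.\]
These $p\rho$ lie in $U_{j+1}D_{j+1}$ by \eqref{leProd}(2). So the bilinear
forms displayed span a space of dimension at most $\kappa_{j+1}$. By
\eqref{leProd}(1), the space $V_j$ maps onto $\bar A_u^{\oplus t'}$. Therefore,
if $\Phi\ne0$, then \eqref{leGain} gives
\begin{equation}\label{eqA}
 \kappa_{j+1}\ge t'\,\bar{\mb a}(u)\cdot
 \max\{\,1,\ \dim\Phi/\bar{\mb a}(v-1)\,\}.
\end{equation}

In Case (b), let $\Psi$ be the space of maps
$V_j\cap\go p_{Y'}^2\to(E\ox_A\bar A)_{-v}$ induced by the $\psi_G$. Let
$\Psi_i$ be the space of their $i$th components, which have values in
$\bar A_{s_i-v}$. Take any $H$ that factors through the $i$th summand of
$E\ox_A\bar A$. As $E^{j+1}=E'$ in this case, \eqref{leVar} gives a
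$G'\in K_{j+1}$ with
\[G'(p\rho)=H(p\,\psi_G(\rho))\quad\text{for }p\in U_j
 \text{ and }\rho\in V_j\cap\go p_{Y'}^2.\]
As before, \eqref{leProd} and \eqref{leGain} yield
$\bar{\mb a}(v)\dim\Psi_i\le\kappa_{j+1}\,\bar{\mb a}(s_i-v)$. Summing over $i$
gives
\begin{equation}\label{eqB}
 \kappa_{j+1}\ge\bar{\mb a}(v)\dim\Psi/\mb g(v).
\end{equation}

Set $\kappa:=r$ in Case (a), and $\kappa:=2r^{1+\delta}$ in Case (b). We claim
that $Y'$ can be chosen so that
\begin{equation}\label{eqC}
 \kappa_{j+1}\ge2r^{\delta/2}(\kappa_j-\kappa).
\end{equation}

In Case (a), by \eqref{prTest} and \eqref{leProd}(1), the $\vf_G$ that pass
all the tests in $\mc F(Y)$ form a space of dimension at most $r$. There are at
most $r^{\delta/5}$ tests. So for one of them,
$\dim\Phi\ge r^{-\delta/5}(\kappa_j-\kappa)$. Moreover, \eqref{eqabar} and the
choice of $q$ give
\[t'\,\bar{\mb a}(u)/\bar{\mb a}(v-1)\ge
 r^{-\delta/5}\,t\,\mb a(u)\big/2J\mb a(v-1)\ge r^{4\delta/5}/2Js.\]
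So \eqref{eqA} implies \eqref{eqC}.

In Case (b), we have $\mb g(v-1)<r^\delta\mb a(v-1)$. Hence
$\mb t(s)<r^\delta$, and
\[\mb g(v)\le(s/r)\,\mb g(v-1)\le s\,r^{v-2+\delta}.\]
By \eqref{leProd}(3), the $\psi_G$ form a space of dimension at least
$\kappa_j$. Apply \eqref{prTest} to their components, with $W:=V_j$ and $a:=u$
and $c:=s_i-v$. Here $c\le a-1$, with equality iff $s_i=s$. So the $\psi_G$
that pass all the tests form a space of dimension at most
$2r\,\mb t(s)\le\kappa$. Hence, for some $Y'$, we have
$\dim\Psi\ge r^{-\delta/5}(\kappa_j-\kappa)$. Then \eqref{eqB} gives
$\kappa_{j+1}\ge r^{2-7\delta/5}(\kappa_j-\kappa)/s$, which implies
\eqref{eqC}.

Finally, suppose some $\vf_G$ with $G\in K_0$ is not a derivation. By
\eqref{prTest}, it fails the test of some $Y_1\in\mc F(0)$. So \eqref{eqA}
gives $\kappa_1\ge t'\,\bar{\mb a}(u)$. If $u\ge2$, this number is at least
$r^{2-\delta/5}$. If $u=1$, then we are in Case (a), and it is at least
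$r^{1+4\delta/5}/2Js$. Either way, $\kappa_1\ge2\kappa$. By \eqref{eqC}, the
chain can now be extended, step by step, with
$\kappa_{j+1}\ge r^{\delta/2}\kappa_j$. So
$\kappa_J\ge r^{\delta(J-1)/2}\ge r^{2s+2}$, contrary to \eqref{eqbd}.
\end{proof}

\begin{theorem}\label{thMain}
Given $s\ge2$ and $\delta>0$, there is an $r_0$, independent of $k$, with the
following property. Let $r\ge r_0$, and let $\mb t$ be a socle type of socle
degree $s$ satisfying \eqref{eqv}. Assume $\mb g(v)\le(r/v)^v/3$. Assume either
that $\mb g(v-1)\ge r^\delta\mb a(v-1)$, or that $s=2v-2\ge4$ and
$\mb t(s)\ge2$.

Then a general homogeneous compressed $C$ of type $\mb t$ has trivial negative
tangents, and is a smooth point of\/ $\Hilb(\bb A^r)$. Moreover, $Z_{\mb t}$ is
a generically smooth elementary component, of dimension $\mb N+r$.
\end{theorem}

\begin{proof}
We may assume $\delta\le1/4$. Then \eqref{se3} is in force. By \eqref{prU}, an
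element of $T$ is determined by its restriction to $U$. Recall $C_p=A_p$ for
$p<v$.

Let $\theta\in T_{-1}$. The formula $(f_i)_i\mapsto\sum F_i(\theta(f_i))$
defines a functional on $(IE')_1=I_{q+1}^{\oplus t}$. Extend it to a functional
$G$ on $E'_1$. Then $G(pe)=F(\theta(p)e)$ for $p\in U$ and $e\in E'_{1-v}$. So
$G\in K_0$, and $\vf_G=\theta|_U$. By \eqref{prAmp}, the map $\theta$ is
induced by some $\partial_\xi$.

Suppose $\theta\in T_{-n-1}$ is nonzero, with $n\ge1$. As $A$ is a domain,
$y\mapsto y\theta$ is an injection $A_n\to T_{-1}$. It is surjective, since
$\dim T_{-1}\le r$. So there are $y_1,y_2\in A_n$ with
$\partial p/\partial X_i=y_i\,\theta(p)$ for $i=1,2$ and all $p\in U$. Let $z$
be the third coordinate point. Then the values at $z$ of these two partials
satisfy a linear relation independent of $p$. But $U+(\go p_z^2)_v=A_v$ by
\eqref{leTr}, a contradiction.

So $C$ has trivial negative tangents, and \eqref{prT}(1) gives the rest.
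\end{proof}

\section{Elementary components}

\begin{theorem}\label{thFixed}
Fix a socle type $\mb t$ of socle degree $s\ge3$, with $\mb t(p)=0$ for
$p\le s/2$. For $r\gg0$, these conditions are equivalent:
\begin{enumerate}
\item Either $s$ is odd or $\mb t(s)\ge2$.
\item A general homogeneous compressed algebra of type $\mb t$ has trivial
negative tangents.
\item The family $Z_{\mb t}$ is a component of\/ $\Hilb(\bb A^r)$, along which
the latter is generically reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $v:=\lfloor s/2\rfloor+1$. Then $\mb g(v)=O(r^{v-1})$, and
$\mb g(v-1)\ge\mb a(s+1-v)\ge\mb a(v-1)$. So \eqref{eqv} and \eqref{eqg} hold
for $r\gg0$. If $s$ is odd, then $\mb g(v-1)\ge\mb a(v)\ge(r/v)\mb a(v-1)$. If
$s$ is even, then $s=2v-2\ge4$. So (1) implies (2) by \eqref{thMain}. And (2)
implies (3) by \eqref{prT}(1).

Suppose $s$ is even and $\mb t(s)=1$. Then $\mb g(v-1)-\mb a(v-1)=O(r^{v-2})$.
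So at every compressed $C$ of type $\mb t$, \eqref{prT}(2) gives
\[\dim T\ge\mb N+\mb a(s+1)-O(r^s)>\mb N+r.\]
Hence (3) fails.
\end{proof}

\begin{corollary}\label{coKK}
There is an absolute constant $r_0$ with this property. Let $r\ge r_0$ and
$b\ge1$ and $a\ge0$, with $br+a\le r^2/12$. Then a general compressed algebra
with socle vector $(0,0,a,b)$ and Hilbert vector $(1,r,br+a,b)$ is a smooth
point of\/ $\Hilb(\bb A^r)$, and the component through it is elementary.
\end{corollary}

\begin{proof}
Apply \eqref{thMain} with $s:=3$ and $v:=2$ and $\delta:=1/4$. Here
$\mb g(2)=br+a$, and $\mb g(1)\ge\mb a(2)$.
\end{proof}

\begin{proposition}\label{prDef}
Let $\mb t$ be level, so that $\mb t(p)=0$ for $p\ne s$, and set $t:=\mb t(s)$.
Assume \eqref{eqv}. Then $Z_{\mb t}$ is not a component of\/ $\Hilb(\bb A^r)$
in either of these cases:
\begin{enumerate}
\item $s$ is even and $t=1$;
\item $\bigl(\mb a(v)-(t-1)\mb a(s-v)\bigr)\,\mb a(s+1-v)<\mb a(s+1)$.
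\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to deform a general compressed $C$, not necessarily homogeneous, to
an algebra outside $Z_{\mb t}$. Let $P_n\subset A^*$ be the space of
functionals that kill $\go m^n$. In each case, we list functionals on $A$ with
values in $k[\ve]$ whose span $D_\ve$ is an $A[\ve]$-module, and which form a
basis of $C^*$ at $\ve=0$. Their common kernel defines a flat deformation of
$C$ near $\ve=0$.

{\bf For (1),} say $s=2n$ and $C^*=AF$. The form of degree $s$ of $F$ is
general. So it defines a perfect pairing on $A_n$. Given $z\in k^r$, let
$\lambda\in A_n$ correspond under this pairing to evaluation at $z$. We may
choose $z$ with $\lambda(z)\ne0$. Indeed, this condition is open, and it holds
when the form is the sum of the evaluations at $\mb a(n)$ general points, and
$z$ is one of them.

For $f\in A$ with homogeneous parts $f_d$, set
$\sigma_p(f):=\sum_{d\ge p}\ve^{d-p}f_d(z)$. Then $y\sigma_p=y(z)\sigma_{p-i}$
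for $y\in A_i$ with $i\le p$. Set
\[F_\ve:=F+\lambda(z)^{-1}\ve\,\sigma_{2n+1},\]
and let $D_\ve$ be spanned by a basis of $P_n$ and the $yF_\ve$, for the
monomials $y$ of degree at most $n$. Modulo $P_n$, we have
$\lambda F_\ve\equiv\sigma_n$. For $y\in A_{n+1}$, also $yF_\ve$ is congruent
to a multiple of $\sigma_n$. So $D_\ve$ is a module. It contains evaluation at
$0$. It also contains $\sigma_0\equiv\ve^n\sigma_n$, which is evaluation at
$\ve z$. So for $\ve\ne0$, the deformed algebra is not local.

{\bf For (2),} say $C^*=\sum_{i=1}^tAF_i$. Let $U'\subset A_v$ be the
annihilator of the forms of degree $s$ of $F_2,\dotsc,F_t$. Then
$\dim U'=\mb a(v)-(t-1)\mb a(s-v)$. By hypothesis, some nonzero
$G\in A_{s+1}^*$ kills $U'A_{s+1-v}$. Consequently,
\[\textstyle A_{s+1-v}\,G\subset P_v+\sum_{i\ge2}A_{s-v}F_i.\]
Let $D_\ve$ be spanned by a basis of $P_v$ and the products of
$F_1+\ve G,\,F_2,\dotsc,F_t$ with the monomials of degree at most $s-v$. The
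displayed inclusion shows that $D_\ve$ is a module. For $\ve\ne0$, the deformed
algebra has socle degree $s+1$.
\end{proof}

\begin{corollary}\label{coLevel}
Fix $s\ge3$. Let $Z(t)$ denote the family $Z_{\mb t}$ of compressed level
algebras of socle degree $s$ and type $t$.

{\rm(1)} Fix $t$. For $r\gg0$, the family $Z(t)$ is a component iff $s$ is odd
or $t\ge2$.

{\rm(2)} Fix $\delta>0$. Set $c:=e^{-s}/4$, and set
$\tau_p:=\mb a(p)/\mb a(s-p)$, which has order $r^{2p-s}$. For $r\gg0$ and for
each $v$ with $s/2<v\le s$, the family $Z(t)$ is a generically smooth component
if\/ $r^\delta\tau_{v-1}\le t\le c\,\tau_v$, and is not a component if\/
$(1-c)\tau_v\le t<\tau_v$.
\end{corollary}

\begin{proof}
{\bf For (1),} combine \eqref{thFixed} and \eqref{prDef}(1).

{\bf For (2),} observe that $\mb g(p)/\mb a(p)=t/\tau_p$. So \eqref{eqv} holds
in both ranges. In the first,
$\mb g(v)\le c\,\mb a(v)\le(r/v)^v/3$ for $r\gg0$, as $v!\ge(v/e)^v$; hence,
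\eqref{thMain} applies. In the second,
\[\mb a(v)-(t-1)\mb a(s-v)\le c\,\mb a(v)+\mb a(s-v)=(c+o(1))\,\mb a(v).\]
But $\mb a(v)\mb a(s+1-v)/\mb a(s+1)$ tends to $\binom{s+1}v$, which is at most
$2^s$, and $2^sc<1$. Hence \eqref{prDef}(2) applies.
\end{proof}

\begin{remark}\label{reOpen}
The hypothesis on the characteristic was used only in \eqref{prV}, and only
when $s=4$. Everything else is valid in characteristic $2$ as well.

Three questions are left open. First, the method needs $r$ to be much larger
than $s$, and we have not estimated $r_0$; so it does not settle the
Iarrobino--Kanev conjecture for a fixed $r$ and all $s$. Second,
\eqref{coLevel}(2) does not locate the exact transitions near each $\tau_v$.
Third, when $s$ is even, $\mb t(s)=1$ and $\mb t$ is not level, \eqref{thFixed}
shows that $Z_{\mb t}$ is either not a component or a generically nonreduced
one, without deciding which.
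\end{remark}

\end{document}
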